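\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cF}{\mathcal F}
\newcommand{\X}{\mathbf X}\newcommand{\x}{\mathbf x}\newcommand{\g}{\mathbf g}
\newcommand{\bv}{\mathbf v}\newcommand{\bR}{\mathbf R}
\newcommand{\A}{\mathbb A}\newcommand{\B}{\mathbb B}\newcommand{\Q}{\mathbb Q}
\newcommand{\bb}{\boldsymbol\beta}\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\ee}{\mathrm e}\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf 1_{\{n\ge N\}}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reg}{Reg}\DeclareMathOperator{\adj}{adj}

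\title{Minimax estimation of prediction error and selection of common
subsets of covariates in multi-task regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collection of $J$ regression datasets, each with $N$ observations on the
same covariates, is used to choose one subset of covariates. This subset will
be fitted by least squares to $n$ observations, separately in each task. No
linear model is assumed. Azriel and Rinott estimated a first-order
approximation to the resulting prediction error. Their criterion has a bias
that is polynomial in $1/n$ and $1/N$ and does not decrease with $J$.

We estimate the prediction error itself, assuming eight moments and a growth
condition on least squares. For every $n\ge N$, a polynomial extrapolation of
weighted cross-validation has variance $O(1/N)$ and a bias that is
exponentially small in $N$. With matching lower bounds, this shows that for a
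fixed number of covariates the minimax estimation error is of order
$(NJ)^{-1/2}+\ind\ee^{-\Theta(N)}$, and the minimax regret of subset selection
is of order
\[
\min\Big\{\frac1n,\ \frac1{\sqrt{JN\min(n,N)}}\Big\}+\ind\frac{\ee^{-\Theta(N)}}{n}.
\]
In particular, when $N\to\infty$, regret $o(1/n)$ is uniformly attainable if
and only if $n=o(N\sqrt J)$. We also find the rates when the datasets are
sampled from a population of regressions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem in general terms}

Suppose that many units, such as clinics, are to collect the same list of
covariates, and that each will fit its own regression to $n$ cases. The best
list depends on $n$, since every added covariate brings a coefficient that must
be estimated. To choose the list we have $J$ datasets of size $N$. Often $J$ is
large, $N$ is moderate, and $n$ is at least $N$. Averaging a criterion over the
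datasets reduces its variance but leaves its bias unchanged. The bias therefore
determines how much can be gained from additional datasets.

This problem was formulated by Azriel and Rinott \cite{AR}, who applied it to
the durations of hospital visits. Their Theorem 2.1 assumes moments of all
orders (they note that 24 suffice) and bounded third moments of the inverse
sample Gram matrix. It approximates the prediction error $R$ by a quantity $AR$
to within $O(n^{-3/2})$, and gives an expansion, as $N\to\infty$, of a
Mallows-type estimator of $AR$. Their Theorem 3.1 averages this expansion over
datasets. Their Propositions 3.3 and 3.6 bound the limiting probability of a
wrong selection by a multiple of $1/J$, when $n,N\to\infty$ with $n/N$ bounded
and the distributions fixed. We strengthen these results in three respects. The
target is $R$ itself, the bounds hold for finite $n,N,J$ uniformly over the
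distributions, and the rates are shown to be optimal.

Several other lines of work are related. Expansions of mean squared errors to
order $n^{-2}$ are classical; see, e.g., Rilstone, Srivastava and Ullah
\cite{RSU}. Mourtada \cite{Mo} gives nonasymptotic bounds on the expected risk
of least squares, with a second-order term of this size in the well-specified
case. These results describe the risk in terms of the unknown distribution,
whereas we wish to estimate it. For $n<N$, exhaustive cross-validation is a
well-known unbiased $U$-statistic; see Fuchs et al.\ \cite{Fu}. The difficult
case is $n\ge N$.

The closest precedents for our bias bound are the following. Kong and Valiant
\cite{KV} estimate the error of the best linear predictor, which corresponds to
$n=\infty$, by polynomial approximation. For a well-conditioned covariance
their bias is exponentially small in the degree $k$. Their interest is in high
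dimension; for unknown general covariance their bound assumes a linear model
with independent noise, and its stochastic term has a factor $k^{O(k)}$. We need
finite $n$, misspecification, and the optimal variance at a degree as large as
$N$. Beyhum et al.\ \cite{BDPW} obtain exponentially small bias for average
effects in panel models with a known likelihood and finitely many outcomes. In
our setting the distribution within a dataset is unspecified.

Extrapolation to a larger sample by an alternating series goes back to Good and
Toulmin \cite{GT}; see also Orlitsky, Suresh and Wu \cite{OSW}. The new
ingredient here is a determinantal weight that makes such an extrapolation
stable for least squares. Our lower bounds use two standard devices: priors
with random signs \cite{IS}, and priors with matching moments \cite{LNS,CL}.
The latter were applied to many small binomial samples in \cite{TKV}.

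\subsection{A formal setup}

We use the framework of \cite{AR}. Let $Z=(\X,Y)\sim G$ with
$\X\in\mathbb R^d$. A model is a subset $\cP$ of $\cF=\{1,\ldots,d\}$, and
$\X^{(\cP)}$ is the corresponding subvector. The empty model predicts zero. Let
$\widehat\bb^{(\cP)}_n$ be the least squares estimator from $n$ iid
observations, taken of minimal norm if it is not unique. The prediction error
is
\[
R(n,\cP)=E\big(Y-\X^{(\cP)\prime}\widehat\bb_n^{(\cP)}\big)^2,
\]
where $(\X,Y)$ is independent of the estimator.

We observe independent datasets of sizes $N_1,\ldots,N_J$ from distributions
$G_1,\ldots,G_J$, and set $N=\min_jN_j$. With $R_j$ the prediction error under
$G_j$, define
\[
\bR(n,\cP)=\frac1J\sum_{j=1}^JR_j(n,\cP),\qquad
\Reg(\cP)=\bR(n,\cP)-\min_{\cQ}\bR(n,\cQ).
\]
Under our conditions the full model has regret $O(1/n)$. Following \cite{AR},
a sequence of models with regret $o(1/n)$ is called \emph{adequate}.

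Section \ref{sec:single} constructs the estimator for one dataset. Section
\ref{sec:several} gives the minimax rates for several datasets. Section
\ref{sec:comp} contains a comparison with the criterion of \cite{AR} and a
polynomial-time version of the procedure. The proofs are in Appendix A, and the
notation is listed in Appendix B.

\section{Estimating the prediction error: A single dataset}\label{sec:single}

\subsection{Preliminaries}

Fix $d$, $M\ge1$ and $n_0\ge2$. Let $\mathscr G$ be the class of distributions
satisfying
\begin{enumerate}
\item[(i)] $E\|Z\|^8\le M$ and $\lambda_{\min}(E\X\X')\ge1/M$;
\item[(ii)] $E\|\widehat\bb_m^{(\cP)}\|^6\le m^M$ for all $\cP$ and all $m\ge n_0$.
\end{enumerate}
Section \ref{sec:cond} shows that these conditions follow from those of
\cite[Theorem 2.1]{AR}. Throughout the paper $n>n_0$. The letters $C,c$, with
or without subscripts, denote positive constants depending only on
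$(d,M,n_0)$. Those without subscripts may change from line to line.

For a given model write $\x=\X^{(\cP)}$ and
\[
\Q=E\x\x',\qquad \bb=\Q^{-1}E\x Y,\qquad e=Y-\x'\bb,\qquad \sigma^2(\cP)=Ee^2 .
\]
The approximate prediction error of \cite{AR} is
\[
AR(n,\cP)=\sigma^2(\cP)+\frac1n\tr\big\{E(\x\x'e^2)\,\Q^{-1}\big\}.
\]

\subsection{Extrapolated cross-validation}

Let $Z_1,\ldots,Z_N$ be the data, and let $\widehat\bb_S$ be the least squares
estimator of model $\cP$ from the observations indexed by $S$. For $m<N$, let
$\operatorname{ave}_m$ denote the average over all pairs $(S,i)$ with
$S\subset\{1,\ldots,N\}$, $|S|=m$ and $i\in\{1,\ldots,N\}\setminus S$. If $n<N$
we use ordinary cross-validation:
\begin{equation}\label{eq:cv}
\widehat R(n,\cP)=\operatorname{ave}_n\,(Y_i-\x_i'\widehat\bb_S)^2 .
\end{equation}

Now let $n\ge N$. Choose $t>0$ and an integer $1\le K\le N$. Writing
$\A^{(\cQ)}$ for a principal submatrix of a $d\times d$ matrix $\A$, put
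\[
\A_S=\frac1n\sum_{i\in S}\X_i\X_i',\qquad
\kappa(\A)=\prod_{\emptyset\ne\cQ\subseteq\cF}\det\big(I-\ee^{-t\A^{(\cQ)}}\big).
\]
The divisor in $\A_S$ is $n$, whatever the size of $S$. Define
\[
CV_t(m)=\operatorname{ave}_m\big\{\kappa(\A_S)^2\,(Y_i-\x_i'\widehat\bb_S)^2\big\}.
\]
We interpolate $CV_t(0),\ldots,CV_t(K-1)$ by a polynomial in $m$ of degree less
than $K$, and evaluate it at $m=n$. In terms of the forward difference
$\Delta f(m)=f(m+1)-f(m)$,
\begin{equation}\label{eq:newton}
\widehat R(n,\cP)=\sum_{k=0}^{K-1}\binom nk\Delta^kCV_t(0).
\end{equation}

The weight $\kappa$ has three roles. It vanishes at singular matrices and
cancels the poles of least squares, which keeps the high-order differences
small. On a sample of size $n$ it is exponentially close to 1 in $t$. Finally,
it is the same for all models, so most of its effect cancels when two models
are compared.

\begin{theorem}\label{thm:single}
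There is a constant $c_0$ such that the following holds for all
$G\in\mathscr G$, $n>n_0$, $N\ge1$ and $\cP$. First,
\begin{equation}\label{eq:AR}
|R(n,\cP)-AR(n,\cP)|\le C/n^2 .
\end{equation}
Next, define $\xi(\cP)$ by
\begin{equation}\label{eq:xi}
\widehat R(n,\cP)-R(n,\cP)=\frac1N\sum_{i=1}^N\{e_i^2-\sigma^2(\cP)\}+\xi(\cP).
\end{equation}
{\rm(a)} If $n<N$, then $E\xi(\cP)=0$ and $\Var\xi(\cP)\le C/(nN)$.

\noindent{\rm(b)} If $n\ge N$, $1\le K\le N$ and $0<t\le c_0K$, then there is a
number $\alpha$, not depending on $\cP$, such that
\[
|\alpha|\le C\ee^{-ct},\qquad
|E\xi(\cP)-\alpha\,\sigma^2(\cP)|\le\frac{C\ee^{-ct}}n,\qquad
\Var\xi(\cP)\le C\Big(\frac1{N^2}+\ee^{-ct}\Big).
\]
\end{theorem}

Unless stated otherwise we take $K=N$ and $t=c_0N$. Then, for all $n$ and $N$,
\begin{equation}\label{eq:summary}
|E\widehat R(n,\cP)-R(n,\cP)|\le C\,\ind\ee^{-cN},\qquad
\Var\xi(\cP)\le\frac C{N\min(n,N)} .
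\end{equation}
If $M$ is unknown, the choice $t=N/\log N$ is allowed for all large $N$. It
gives the same variance bound and bias $O(\ee^{-cN/\log N})$.

The main assertion is (b). The bound \eqref{eq:AR} is elementary, and we record
it because it replaces the rate $n^{-3/2}$ of \cite{AR} by the correct one; see
Section \ref{sec:example}.

\subsection{Continuous and discrete covariates}\label{sec:cond}

\begin{lemma}\label{lem:cond}
Assume {\rm(i)}. Then {\rm(ii)} holds, after increasing $M$, if either
\begin{enumerate}
\item[\rm(a)] $E\,\lambda_{\min}\big(\sum_{i<n_0}\X_i\X_i'\big)^{-3}<\infty$, or
\item[\rm(b)] $\X$ takes finitely many values.
\end{enumerate}
The new $M$ depends only on the old one and on a bound for the expectation in
{\rm(a)}, or on the set of values in {\rm(b)}.
\end{lemma}

Condition (a) is the inverse moment condition of \cite{AR}, required at a
single sample size. In case (b) our results concern the unconditional risk,
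whereas \cite{AR} conditions on the sample Gram matrix being well conditioned.

\section{Several datasets}\label{sec:several}

Let $\widehat\bR(n,\cP)=J^{-1}\sum_j\widehat R_j(n,\cP)$, where $\widehat R_j$
is computed from the $j$th dataset. The upper bounds below allow unequal $N_j$.
In all lower bounds we assume that $N_j=N$ for every $j$, that $n_0\ge d+7$,
and that $M$ exceeds a constant depending on $d$. The last two assumptions
ensure that $\mathscr G$ contains our examples. Infima are over all, possibly
randomized, procedures.

\subsection{Estimation when all regressions are observed}

\begin{theorem}\label{thm:est}
For $G_1,\ldots,G_J\in\mathscr G$,
\[
E\max_\cP|\widehat\bR(n,\cP)-\bR(n,\cP)|\le C\Big(\frac1{\sqrt{NJ}}+\ind\ee^{-cN}\Big).
\]
Conversely,
\[
\inf_{\widetilde\bR}\ \sup_{G_1,\ldots,G_J\in\mathscr G}
E\max_\cP|\widetilde\bR(\cP)-\bR(n,\cP)|\ge c\Big(\frac1{\sqrt{NJ}}+\ind\ee^{-CN}\Big).
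\]
\end{theorem}

Thus for $n\ge N$, a number of observations per dataset of order $\log J$ is
necessary and sufficient for the rate $(NJ)^{-1/2}$. The exponential term is
absent at $n=N-1$ and unavoidable at $n=N$.

\subsection{Selection and consistency}

Put
\[
\ve=\frac n{\sqrt{JN\min(n,N)}} .
\]
Let $N_0$ be a sufficiently large constant, depending only on $(d,M,n_0)$. If
\begin{equation}\label{eq:rule}
\ve\le1,\quad\text{and either } n<N \text{ or } N\ge N_0,
\end{equation}
let $\widehat\cP$ minimize $\widehat\bR(n,\cP)$. Otherwise let
$\widehat\cP=\cF$.

\begin{theorem}\label{thm:sel}
For $G_1,\ldots,G_J\in\mathscr G$,
\begin{equation}\label{eq:regup}
n\,E\Reg(\widehat\cP)\le C\big\{\min(1,\ve)+\ind\ee^{-cN}\big\}.
\end{equation}
Under \eqref{eq:rule}, for every $x>C\ind\ee^{-cN}$,
\begin{equation}\label{eq:tail}
P\{n\Reg(\widehat\cP)\ge x\}\le C\ve^2(1+x)/x^2 .
\end{equation}
Conversely,
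\begin{equation}\label{eq:reglow}
\inf_{\widetilde\cP}\ \sup_{G_1,\ldots,G_J\in\mathscr G}n\,E\Reg(\widetilde\cP)
\ge c\big\{\min(1,\ve)+\ind\ee^{-CN}\big\}.
\end{equation}
\end{theorem}

In Theorems \ref{thm:est} and \ref{thm:sel} the upper and lower bounds agree up
to a constant factor if $n<N$ or $N\ge C\log J$. Otherwise they may also differ
in the constant in the exponent, which we do not determine.

When $n/N$ is bounded, $\ve^2=O(1/J)$. Taking $x$ to be the smallest positive
value of $n\Reg(\cP)$ then turns \eqref{eq:tail} into a finite-sample
counterpart of \cite[Proposition 3.3]{AR}. Boundedness of $n/N$ is not needed,
however, and the exact requirement is as follows.

\begin{corollary}\label{cor}
Consider any sequence of triples $(n,N,J)$, under the assumptions made for the
lower bounds. There is a selection rule with $E\Reg=o(1/n)$, uniformly over
$G_1,\ldots,G_J\in\mathscr G$, if and only if
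\[
\frac n{N\sqrt J}\to0\qquad\text{and}\qquad\frac{\ind}N\to0 .
\]
\end{corollary}

\subsection{A population of regressions}

Now let $G_1,\ldots,G_J$ be iid from a distribution $\mathscr P$ on
$\mathscr G$. The target is $\bR_{pop}(n,\cP)=E_{\mathscr P}R_1(n,\cP)$, and
$\Reg_{pop}$ is the corresponding regret. Put $\ve_{pop}=\ve+\sqrt{n/J}$.

\begin{theorem}\label{thm:pop}
Theorems \ref{thm:est} and \ref{thm:sel} hold for $\bR_{pop}$ and
$\Reg_{pop}$, with suprema over $\mathscr P$, when $(NJ)^{-1/2}$ is replaced by
$J^{-1/2}$ and $\ve$ is replaced by $\ve_{pop}$, also in \eqref{eq:rule}.
\end{theorem}

Uniformly adequate selection for a new task therefore requires exactly one
further condition, namely $n=o(J)$.

\section{Comparison and computation}\label{sec:comp}

\subsection{Comparison with the Mallows-type criterion}\label{sec:example}

Let $d=1$ and $n=N$. In every dataset let $Y=bX+e$, with $X$ and $e$
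independent standard normal. Then
\[
R(N,\emptyset)=1+b^2,\qquad R(N,\{1\})=1+\frac1{N-2},\qquad AR(N,\{1\})=1+\frac1N,
\]
so the order in \eqref{eq:AR} cannot be improved.

The criterion of \cite{AR} is unbiased for the empty model. For the model
$\{1\}$ it equals $N^{-1}\sum_i(1+2l_i)\widehat e_i^{\,2}$, where
$\widehat e_i$ are the residuals and $l_i=X_i^2/\sum_kX_k^2$. Given the
covariates, $\widehat e_i^{\,2}$ has mean $1-l_i$, and $El_i^2=3/\{N(N+2)\}$.
The criterion thus has mean $1+1/N-6/\{N(N+2)\}$.

Take $b^2=1/N$ and let $J\to\infty$. The averaged criterion selects $\{1\}$
with probability tending to 1, and its regret tends to $2/\{N(N-2)\}$. For
slightly larger $b^2$, the exact minimizer of $AR$ makes the same mistake, so a
better estimator of $AR$ would not remove it. By \eqref{eq:regup}, the limiting
regret of $\widehat\cP$ is at most $C\ee^{-cN}$.

\subsection{Computation}

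Formulas \eqref{eq:cv} and \eqref{eq:newton} involve exponentially many
subsets, but a random sample of them is enough.

\begin{proposition}\label{prop:comp}
Let $N_j=N$ for all $j$. The upper bounds on the expected estimation error and
the expected regret in Section \ref{sec:several} are attained by a randomized
procedure that uses at most $(2NJ)^C$ least squares fits and evaluations of
$\kappa$.
\end{proposition}

As in \cite{AR}, $d$ is fixed. Our constants grow quickly with $d$, and we make
no claim about numerical performance at particular sample sizes.

\section{Appendix A: Proofs}

Fix $\cP$ and write $\sigma^2=\sigma^2(\cP)$, $\g=\x e$ and $w=\|Z\|^2$. By (i),
\[
E\g=0,\qquad\|\bb\|\le C,\qquad e^2+\|\g\|\le Cw,\qquad Ew^4\le M .
\]
We regard the data as the beginning of an infinite iid sequence, write
$[m]=\{1,\ldots,m\}$, and denote the $L^q$ norm by $\|\cdot\|_q$. For
$\bd_S=\widehat\bb_S-\bb$, the normal equations
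\begin{equation}\label{eq:normal}
\sum_{i\in S}\x_i\x_i'\,\bd_S=\sum_{i\in S}\g_i
\end{equation}
hold whether or not the matrix is singular.

We use three standard facts of Hoeffding; see \cite[Chapter 1]{Lee}. Let $f$ be
a symmetric square-integrable function of $k\le N$ observations, and let $U(f)$
be its average over the $k$-subsets of the data. Let
$f^{(r)}=E(f\mid Z_1,\ldots,Z_r)$, and let $\pi$ center a function in each of
its arguments. Then
\begin{equation}\label{eq:hoef}
\Var U(f)\le\frac kNEf^2,\quad
U(f)-Ef=\sum_{r=1}^k\binom krU(\pi f^{(r)}),\quad
\|U(\pi f)\|_2\le\binom Nk^{-1/2}\|f\|_2 .
\end{equation}

\begin{lemma}\label{lem:ols}
For $0\le u\le M^{-2}$ and $m\ge0$,
\begin{equation}\label{eq:laplace}
E\exp\Big\{-u\lambda_{\min}\Big(\sum_{i\le m}\X_i\X_i'\Big)\Big\}\le d\,\ee^{-um/(2M)} .
\end{equation}
For $m\ge n_0$ we have $E\|\bd_{[m]}\|^4\le C/m^2$.
\end{lemma}

\begin{proof}
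Since $\ee^{-y}\le1-y+y^2/2$ for $y\ge0$,
\[
E\ee^{-u\X\X'}\preceq(1-u/M+u^2M/2)I\preceq\{1-u/(2M)\}I .
\]
As in Ahlswede and Winter \cite{AW}, repeated use of the Golden--Thompson
inequality $\tr\ee^{A+B}\le\tr(\ee^A\ee^B)$ gives
$E\tr\exp(-u\sum_{i\le m}\X_i\X_i')\le d\,\|E\ee^{-u\X\X'}\|^m$. This proves
\eqref{eq:laplace}.

By Markov's inequality, the event
$\lambda_{\min}(\sum_{i\le m}\X_i\X_i')<m/(4M)$ has probability at most
$d\ee^{-cm}$. By (ii) and H\"older's inequality, it contributes at most
$Cm^{2M/3}\ee^{-cm/3}$ to $E\|\bd_{[m]}\|^4$. Off this event,
\eqref{eq:normal} gives $\|\bd_{[m]}\|\le4M\|m^{-1}\sum_{i\le m}\g_i\|$, and
the fourth moment of the last expression is at most $C/m^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:single}: Equation \eqref{eq:AR} and part (a).}
For $|S|=n$, let $\bar\g$ and $\widehat\Q$ be the averages of $\g_i$ and
$\x_i\x_i'$ over $S$. By \eqref{eq:normal},
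\[
\bd_S=\Q^{-1}\bar\g+\br_S,\qquad\br_S=\Q^{-1}(\Q-\widehat\Q)\bd_S .
\]
The $L^4$ norms of $\bar\g$, $\Q-\widehat\Q$ and $\bd_S$ are at most
$Cn^{-1/2}$. Hence $\|\br_S\|_2\le C/n$. Now
\[
R(n,\cP)-\sigma^2=E\bd_S'\Q\bd_S=E\bar\g'\Q^{-1}\bar\g+2E\bar\g'\br_S+E\br_S'\Q\br_S .
\]
The first term is $AR(n,\cP)-\sigma^2$ and the last is $O(n^{-2})$. Also,
\[
\bar\g'\br_S=\bar\g'\Q^{-1}(\Q-\widehat\Q)\Q^{-1}\bar\g+\bar\g'\Q^{-1}(\Q-\widehat\Q)\br_S .
\]
The first summand is a product of three centered averages. Only the $n$ terms
with three equal indices contribute to its mean, which is thus $O(n^{-2})$. The
second has mean $O(n^{-2})$ by H\"older's inequality with exponents $4,4,2$.
This proves \eqref{eq:AR}.

For (a), the estimator is clearly unbiased. For $i\notin S$,
\[
(Y_i-\x_i'\widehat\bb_S)^2=e_i^2-2\g_i'\Q^{-1}\bar\g+\{(\x_i'\bd_S)^2-2\g_i'\br_S\}.
\]
Apply $\operatorname{ave}_n$. The first term gives $N^{-1}\sum e_i^2$. The
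second gives $-2U(\g_1'\Q^{-1}\g_2)$, whose kernel is centered in both
arguments, so its variance is at most $C/N^2$. The third gives a $U$-statistic
of order $n+1$ whose symmetrized kernel has second moment at most $C/n^2$. Its
variance is at most $C/(nN)$ by \eqref{eq:hoef}.\qed

\medskip
Part (b) requires two lemmas. Assume now that $K\le N\le n$ and $t\le c_0K$.
The constants $C,c$ in the proof of (b) do not depend on $c_0\le1$, which we
shall decrease finitely many times.

For a function $H$ of finite index sets, and disjoint sets $I,S$, let
\[
\nabla_IH(S)=\sum_{T\subseteq I}(-1)^{|I|-|T|}H(S\cup T).
\]
Put $\lambda_S=\lambda_{\min}(\A_S)$ and $\Psi(\A)=\int_0^t\ee^{-s\A}ds$. Call
a real function $\Phi(\A)$ \emph{tame} if it is a polynomial, with degree and
coefficients bounded by $C$, in the entries of the matrices
$\ee^{-t\A^{(\cQ)}}$ and $\Psi(\A^{(\cQ)})$, $\cQ\subseteq\cF$. We abbreviate
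$\Phi(\A_S)$ to $\Phi(S)$.

\begin{lemma}\label{lem:tame}
For a tame $\Phi$ there is a nonrandom positive measure $\mu$ on $[0,Ct]$ such
that $\int\ee^{-us}\mu(ds)\le C(1+1/u)^C$ for all $u>0$, and
\begin{equation}\label{eq:tame}
|\nabla_I\Phi(S)|\le\prod_{i\in I}\frac{w_i}n\int s^{|I|}\ee^{-s\lambda_S}\mu(ds)
\end{equation}
for all disjoint $I,S$, including $I=\emptyset$. For $\Phi=1-\kappa^2$, the
measure can be taken on $[t,Ct]$.
\end{lemma}

\begin{proof}
Let $\A\succeq0$. By Duhamel's formula, the mixed derivative of $\ee^{-s\A}$ in
symmetric directions $\A_1,\ldots,\A_r$ is the sum, over the $r!$ orderings
$(i_1,\ldots,i_r)$, of
\[
(-1)^r\int_{s_0+\cdots+s_r=s,\ s_l\ge0}
\ee^{-s_0\A}\A_{i_1}\ee^{-s_1\A}\cdots\A_{i_r}\ee^{-s_r\A}\,ds_1\cdots ds_r .
\]
The simplex has volume $s^r/r!$, so this derivative has norm at most
$s^r\ee^{-s\lambda_{\min}(\A)}\prod_i\|\A_i\|$. Passing to a principal
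submatrix does not decrease $\lambda_{\min}$ or increase the norm. Therefore
\begin{equation}\label{eq:deriv}
|\partial_{\A_1}\cdots\partial_{\A_r}\Phi(\A)|\le
\prod_i\|\A_i\|\int s^r\ee^{-s\lambda_{\min}(\A)}\mu(ds),\qquad r\ge0,
\end{equation}
holds for an entry of $\ee^{-t\A^{(\cQ)}}$ with $\mu$ the unit mass at $t$. It
holds for an entry of $\Psi(\A^{(\cQ)})$ with Lebesgue measure on $[0,t]$, and
for the constant 1 with the unit mass at 0.

If two functions satisfy \eqref{eq:deriv}, their sum satisfies it with the sum
of the measures. Their product satisfies it with the convolution, by the
Leibniz rule and the identity
$\sum_{T\subseteq[r]}s_1^{|T|}s_2^{r-|T|}=(s_1+s_2)^r$. Laplace transforms
multiply under convolution, so we obtain a measure with the stated properties.
The function $1-\kappa^2$ is a polynomial in the exponentials alone, without a
constant term, which gives the last assertion.

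Finally, $\nabla_I\Phi(S)$ is the integral over $(u_i)\in[0,1]^I$ of the mixed
derivative of $\Phi(\A_S+\sum_{i\in I}u_i\X_i\X_i'/n)$. The smallest eigenvalue
of the argument is at least $\lambda_S$, and \eqref{eq:tame} follows.
\end{proof}

Define
\[
\B(\A)=\Big\{\prod_{\cQ\ne\emptyset,\cP}\det\big(I-\ee^{-t\A^{(\cQ)}}\big)\Big\}
\adj\big(I-\ee^{-t\A^{(\cP)}}\big)\,\Psi(\A^{(\cP)}),
\]
where $\adj$ is the adjugate. The function $\kappa$ and the entries of $\B$ are
tame. Let $\g_S=n^{-1}\sum_{i\in S}\g_i$. From \eqref{eq:normal} and
$\Psi(\A)\A=I-\ee^{-t\A}$ we get, for every $S$,
\begin{equation}\label{eq:v}
\bv(S):=\kappa(S)\bd_S=\B(S)\g_S .
\end{equation}
For the empty model, the terms involving $\bv$ below are absent. The weighted
loss, and its mean over an independent test observation, are
\[
\ell(Z;S)=\{\kappa(S)e-\x'\bv(S)\}^2,\qquad
L(S)=\sigma^2\kappa(S)^2+\bv(S)'\Q\bv(S).
\]

Only a bounded number of tame functions will occur, and from now on $\mu$ is
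the sum of their measures. For small $c_0$, we may use \eqref{eq:laplace} with
$u=4s/n$ to get
\begin{equation}\label{eq:decay}
\|\ee^{-s\lambda_S}\|_4\le C\ee^{-cs|S|/n},\qquad0\le s\le Ct,
\end{equation}
and we may assume that $s\le n$ in this range. Since $0\le\kappa\le1$ and
$1-\kappa(S)^2\le C\ee^{-t\lambda_S}$, this and Lemma \ref{lem:ols} give
\begin{equation}\label{eq:nearone}
\|1-\kappa(S)^2\|_2\le C\ee^{-ct},\qquad\|\bv(S)\|_4\le Cn^{-1/2},
\qquad|S|\in\{n-1,n\}.
\end{equation}
For any fixed constant $C_1$, and $c_0$ small enough,
\begin{equation}\label{eq:series}
\sum_{k\ge K}\frac{C_1^k}{k!}\int(1+s)^k\mu(ds)
\le4^{-K}\int\ee^{4C_1(1+s)}\mu(ds)\le C4^{-K}\ee^{Ct}\le C2^{-K}.
\end{equation}
Here we used the support of $\mu$ and $\int\ee^{-s}\mu(ds)\le C$. Note also
that $2^{-K}\le\ee^{-ct}$.

Put $\nu=n+1$ and $F(S)=\nu^{-1}\sum_{i\in S}\ell(Z_i;S\setminus\{i\})$.

\begin{lemma}\label{lem:F}
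If $I,S$ are disjoint, $|I|=r$ and $|S|\le\nu$, then
\[
\|\nabla_IF(S)\|_2\le\frac{C^{r+1}}{n^r}\int(1+s)^r\ee^{-cs|S|/n}\mu(ds).
\]
\end{lemma}

\begin{proof}
Expand the square in $\ell$ using \eqref{eq:v}. In the double sum arising from
$\g_S\g_S'$, separate equal and unequal indices. This writes $F(S)$ as a
bounded number of terms of the form
\begin{equation}\label{eq:elem}
n^{-q}\sum_{i_1,\ldots,i_q\in S\text{ distinct}}
\phi_1(Z_{i_1})\cdots\phi_q(Z_{i_q})\,\Phi(S\setminus\{i_1\}),\qquad1\le q\le3,
\end{equation}
with $\Phi$ tame and $|\phi_l|\le C(w+w^2)$. For equal indices, the extra
factor $1/n$ is absorbed in $\phi_2$. By (i), $\|\phi_l\|_2\le C$.

Applying $\nabla_I$ to \eqref{eq:elem} gives
\[
n^{-q}\sum_{i_1,\ldots,i_q\in S\cup I\text{ distinct}}\ \prod_l\phi_l(Z_{i_l})\,
\nabla_{I\setminus T}\Phi\big((S\cup T)\setminus\{i_1\}\big),
\qquad T=\{i_1,\ldots,i_q\}.
\]
By \eqref{eq:tame}, the absolute value of a summand is at most
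\[
\prod_l|\phi_l(Z_{i_l})|\prod_{i\in I\setminus T}\frac{w_i}n
\int(1+s)^r\ee^{-s\lambda_{S\setminus T}}\mu(ds).
\]
The factors are independent. If $|T\cap I|=j$, then by \eqref{eq:decay},
$|S\setminus T|\ge|S|-3$ and $s\le n$, the $L^2$ norm of this product is at most
$C^{r+1}n^{j-r}\int(1+s)^r\ee^{-cs|S|/n}\mu(ds)$. There are at most
$\binom qjr^j(2n)^{q-j}$ such tuples. The lemma follows from
\[
n^{-q}\sum_j\binom qjr^j(2n)^{q-j}n^{j-r}=(r+2)^qn^{-r}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:single} (b).}

\emph{Step 1: the mean.} Let $\mathbb M=\B'\Q\B$, whose entries are tame. For
$|S|=m$ put $a_0(m)=E\kappa(S)^2$ and $a_1(m)=E\g_S'\mathbb M(S)\g_S$. Then
$E\,CV_t(m)=\sigma^2a_0(m)+a_1(m)$. By \eqref{eq:tame},
\[
|\Delta^ka_0(0)|=|E\nabla_{[k]}\kappa^2(\emptyset)|\le(C/n)^k\int(1+s)^k\mu(ds).
\]
Expanding $\g_S$ and using exchangeability,
\[
\Delta^ka_1(0)=\frac k{n^2}E\,\g_1'\big[\nabla_{[k]\setminus\{1\}}\mathbb M(\{1\})\big]\g_1
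+\frac{k(k-1)}{n^2}E\,\g_1'\big[\nabla_{[k]\setminus\{1,2\}}\mathbb M(\{1,2\})\big]\g_2 .
\]
In the second expectation the bracket can be replaced by
$\nabla_{[k]}\mathbb M(\emptyset)$. Indeed, each added matrix is free of $Z_1$
or of $Z_2$, and $E\g=0$. Now \eqref{eq:tame} gives, for $k\ge1$,
\[
|\Delta^ka_1(0)|\le\frac1n\,(C/n)^k\int(1+s)^k\mu(ds).
\]
Newton's formula states that $a_l(n)=\sum_{k=0}^n\binom nk\Delta^ka_l(0)$. Let
$\widetilde a_l$ be the sum of the terms with $k<K$. By \eqref{eq:series},
\[
|\widetilde a_0-a_0(n)|\le C2^{-K},\qquad|\widetilde a_1-a_1(n)|\le C2^{-K}/n .
\]
By \eqref{eq:nearone}, $|a_0(n)-1|\le C\ee^{-ct}$. By \eqref{eq:nearone} and
Lemma \ref{lem:ols}, for $|S|=n$,
\[
|R(n,\cP)-\sigma^2-a_1(n)|=E\{1-\kappa(S)^2\}\bd_S'\Q\bd_S\le C\ee^{-ct}/n .
\]
Since $E\widehat R=\sigma^2\widetilde a_0+\widetilde a_1$, the first two
assertions hold with $\alpha=\widetilde a_0-1$. This number does not depend on
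$\cP$.

\emph{Step 2: decomposition of the estimator.} For $0\le m\le K$, the average
of $F(S)$ over the $m$-subsets of the data is $m\,CV_t(m-1)/\nu$, read as zero
for $m=0$. The $k$th forward difference of this sequence at 0 is $U(f_k)$,
where $f_k=\nabla_{[k]}F(\emptyset)$. If $p$ is the polynomial that defines
\eqref{eq:newton}, then $m\,p(m-1)/\nu$ has degree at most $K$, interpolates
this sequence, and equals $p(n)$ at $m=\nu$. Hence
\begin{equation}\label{eq:ustat}
\widehat R=\sum_{k=1}^K\binom\nu kU(f_k).
\end{equation}
Let $h_r=E\{\nabla_{[r]}F([\nu]\setminus[r])\mid Z_1,\ldots,Z_r\}$. M\"obius
inversion gives $\nabla_IF(S)=\sum_{T\subseteq S}\nabla_{I\cup T}F(\emptyset)$,
and so
\[
\binom\nu rh_r=\binom\nu r\sum_{k=r}^\nu\binom{\nu-r}{k-r}f_k^{(r)}
=\sum_{k=r}^\nu\binom\nu k\binom krf_k^{(r)} .
\]
Applying \eqref{eq:hoef} to \eqref{eq:ustat}, we obtain
\begin{equation}\label{eq:decomp}
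\widehat R-E\widehat R=\sum_{r=1}^K\binom\nu rU(\pi h_r)
-\sum_{r=1}^K\sum_{k=K+1}^\nu\binom\nu k\binom krU(\pi f_k^{(r)}).
\end{equation}
The double sum has $L^2$ norm at most $\sum_{k>K}2^k\binom\nu k\|f_k\|_2$. By
Lemma \ref{lem:F} with $S=\emptyset$ and \eqref{eq:series}, this is at most
$C2^{-K}$.

\emph{Step 3: the terms with $r\ge2$.} Lemma \ref{lem:F} with $|S|=\nu-r$,
together with $s\le n$, gives
\[
\|h_r\|_2\le C^{r+1}n^{-r}\int(1+s)^r\ee^{-cs}\mu(ds).
\]
We have $\binom\nu r\le(2n)^r/r!$ and
$\binom Nr^{-1}\le(r/N)^r\le\ee^rr!/N^r$. Thus, with $y=C(1+s)/\sqrt N$,
\[
\sum_{r=2}^K\binom\nu r\|U(\pi h_r)\|_2
\le C\int\sum_{r\ge2}\frac{y^r}{\sqrt{r!}}\,\ee^{-cs}\mu(ds)
\le C\int y^2\ee^{y^2-cs}\mu(ds).
\]
The last step uses $\sum_{r\ge0}y^r/\sqrt{r!}\le\sqrt2\,\ee^{y^2}$, which is
the Cauchy--Schwarz inequality with weights $2^{-r}$. On the support of $\mu$
we have $s\le Cc_0N$, so $y^2\le C+cs/2$ if $c_0$ is small. The sum is
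therefore at most
\[
\frac CN\int(1+s)^2\ee^{-cs/2}\mu(ds)\le\frac CN .
\]

\emph{Step 4: the term with $r=1$.} Let $S=\{2,\ldots,n+1\}$ and
$S'=\{2,\ldots,n\}$, and let $E_1$ denote expectation given $Z_1$. By the
definition of $F$ and exchangeability,
\[
\nu h_1(Z_1)=E_1\ell(Z_1;S)+n\,E_1\nabla_{\{1\}}L(S').
\]
By \eqref{eq:nearone},
$|E_1\ell(Z_1;S)-e_1^2|\le Cw_1(n^{-1/2}+\ee^{-ct})$. For the second term,
write $\nabla=\nabla_{\{1\}}$ and suppress the argument $S'$. Then
\[
\nabla L=\sigma^2\nabla(\kappa^2)+2\bv'\Q\nabla\bv+(\nabla\bv)'\Q\nabla\bv,
\qquad\nabla\bv=(\nabla\B)\g_{S'}+\B(S'\cup\{1\})\g_1/n .
\]
By \eqref{eq:tame}, \eqref{eq:decay} and $\|\g_{S'}\|_4\le C$, we have
$E_1\|\nabla\bv\|^2\le Cw_1^2/n^2$. By the last assertion of Lemma
\ref{lem:tame},
\[
n\,E_1|\nabla(\kappa^2)|\le Cw_1\int_{s\ge t}s\,\ee^{-cs}\mu(ds)\le Cw_1\ee^{-ct/2}.
\]
Together with \eqref{eq:nearone}, these bounds give
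\[
|\nu h_1(Z_1)-e_1^2|\le C(w_1+w_1^2)(n^{-1/2}+\ee^{-ct}).
\]
Hence $\nu U(\pi h_1)$ differs from $N^{-1}\sum(e_i^2-\sigma^2)$ by at most
$CN^{-1/2}(n^{-1/2}+\ee^{-ct})$ in $L^2$. Since $n\ge N$, Steps 2--4 give
$\|\xi-E\xi\|_2\le C(1/N+\ee^{-ct})$.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:cond}.}
Let $\lambda^+$ be the smallest positive eigenvalue of
$\sum_{i\le m}\x_i\x_i'$; if this matrix is zero, so is $\widehat\bb_m$. The
minimal norm solution lies in the range of the matrix, and the fitted values
are a projection of the responses. Thus
$\lambda^+\|\widehat\bb_m\|^2\le\sum Y_i^2$, and
$\|\widehat\bb_m\|^6\le m^2\sum_iY_i^6(\lambda^+)^{-3}$.

In case (a), bound $\lambda^+$ from below in the $i$th term by the smallest
eigenvalue of the full Gram matrix of $n_0-1$ other observations. This is
independent of $Y_i$. In case (b), deleting repeated values of $\x_i$ decreases
the matrix and preserves its range. Only finitely many matrices can result, so
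$\lambda^+$ is bounded below. In both cases $E\|\widehat\bb_m\|^6=O(m^3)$.\qed

\medskip
\noindent{\bf Proof of the upper bounds in Theorems \ref{thm:est}, \ref{thm:sel} and \ref{thm:pop}.}
Write $\eta=\ind\ee^{-cN}$. By \eqref{eq:xi} and \eqref{eq:summary}, each
$\widehat R_j$ has bias at most $C\eta$ and variance at most $C/N$. The datasets
are independent and there are $2^d$ models. This gives the upper bound of
Theorem \ref{thm:est}.

For selection, put $H_j(\cP)=R_j(n,\cP)-\sigma_j^2(\cF)$ and
\[
T_j(\cP)=\frac1{N_j}\sum_i\big\{(e_{ij}^{(\cP)})^2-(e_{ij}^{(\cF)})^2
-\sigma_j^2(\cP)+\sigma_j^2(\cF)\big\}+\xi_j(\cP)-\alpha_j\sigma_j^2(\cF),
\]
where $\alpha_j=0$ if $n<N_j$. By \eqref{eq:xi}, $\widehat R_j(n,\cP)$ equals
$H_j(\cP)+T_j(\cP)$ plus a term that does not depend on $\cP$.

Under $G_j$ we have $e^{(\cP)}-e^{(\cF)}=\X'\mathbf u$ for some vector
$\mathbf u$, and
\[
\|\mathbf u\|^2/M\le E(\X'\mathbf u)^2=\sigma_j^2(\cP)-\sigma_j^2(\cF)\le H_j(\cP).
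\]
So $(e^{(\cP)})^2-(e^{(\cF)})^2=\X'\mathbf u\,(e^{(\cP)}+e^{(\cF)})$ has second
moment at most $CH_j(\cP)$. Theorem \ref{thm:single} now yields
\begin{equation}\label{eq:T}
|ET_j(\cP)|\le C\eta\Big\{H_j(\cP)+\frac1n\Big\},\qquad
\Var T_j(\cP)\le\frac{CH_j(\cP)}N+\frac C{N\min(n,N)} .
\end{equation}

Let bars denote averages over $j$, and let $\cP^*$ minimize $\bR(n,\cdot)$. By
Lemma \ref{lem:ols}, $0\le\bar H(\cP^*)\le\bar H(\cF)\le C/n$. In particular
$n\Reg(\cF)\le C$, which proves \eqref{eq:regup} when \eqref{eq:rule} fails.

Assume \eqref{eq:rule}, and fix a model with $x:=n\Reg(\cP)>0$. Then
$n\bar H(\cP)\le x+C$. If $\cP$ is selected, then
$W:=n\{\bar T(\cP^*)-\bar T(\cP)\}\ge x$. By \eqref{eq:T} and
$n/(NJ)\le\ve^2$,
\begin{equation}\label{eq:W}
|EW|\le C_2\eta(1+x),\qquad\Var W\le C\ve^2(1+x).
\end{equation}
Choose $N_0$ so that $C_2\eta\le1/4$ under \eqref{eq:rule}. If $x\ge4C_2\eta$,
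then $|EW|\le x/2$, and Chebyshev's inequality gives
$P(\widehat\cP=\cP)\le C\ve^2(1+x)/x^2$. This bound decreases in $x$, so summing
over models proves \eqref{eq:tail}. The contribution of $\cP$ to
$nE\Reg(\widehat\cP)$ is at most
\[
4C_2\eta+\min\{x,\ C\ve^2(1+1/x)\}\le C(\eta+\ve),
\]
which proves \eqref{eq:regup}.

In the population case the $R_j$ are iid and bounded by $C$. Hence
$\|\bR-\bR_{pop}\|_2\le CJ^{-1/2}$, which gives the estimation bound. For
selection, \eqref{eq:T} holds given $G_j$. Replace $T_j$ by $T_j+H_j-EH_j$ in
the definition of $W$, and $\bar H$ by $EH_1$. Since
$|H_j+E(T_j\mid G_j)|\le C(H_j+1/n)\le C$, the variance of
$H_j+E(T_j\mid G_j)$ is at most $C(EH_j+1/n)$. This is at most $C(1+x)/n$ for
both $\cP$ and $\cP^*$. Thus \eqref{eq:W} holds with $\ve^2+n/J$ in place of
$\ve^2$, and the rest of the argument is unchanged.\qed

\medskip
\noindent{\bf Proof of the lower bounds in Theorems \ref{thm:est}, \ref{thm:sel} and \ref{thm:pop}.}
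Let $\mathfrak e$ denote the minimax estimation error, and $\mathfrak r$ the
minimax value of $nE\Reg$. For the Hellinger distance, defined by
$\mathsf H^2(p,q)=\int(\sqrt p-\sqrt q)^2$, we use three standard facts. The
total variation distance is at most $\mathsf H$, and $\mathsf H^2$ is jointly
convex and subadditive over products.

\emph{Step 1: a family of regressions.} For $\theta\in[0,1]$, $|b|\le1$ and
$1\le\tau\le4$, define $G(\theta,b,\tau)$ as follows. The first coordinate
$X_1$ of $\X$ is $\sqrt2$ with probability $\theta$ and 1 otherwise. The other
coordinates are standard normal, and $\zeta\sim N(b,\tau)$. All these variables
are independent, and $Y=\zeta/X_1$.

Condition (i) holds uniformly. For a sample of size $d+6$, a diagonal entry of
the inverse Gram matrix is the reciprocal of the squared distance of one column
from the span of the others. For a normal column this squared distance is
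$\chi^2_7$. For the first column it is at least a
$\mathrm{Beta}(7/2,(d-1)/2)$ variable, read as 1 if $d=1$. Both have a finite
third inverse moment. By Lemma \ref{lem:cond}, the family lies in $\mathscr G$.

We claim that in this family
\begin{equation}\label{eq:reduce}
R(n,\cP)\ge R(n,\cP\cap\{1\}).
\end{equation}
If $1\notin\cP$, then $R(n,\cP)\ge\sigma^2(\cP)=EY^2=R(n,\emptyset)$. Suppose
that $1\in\cP$. Let $\mathbf a$ be the first column of the design, and write the
response vector as $\widehat b\,\mathbf a+\mathbf r$ with
$\mathbf r\perp\mathbf a$. Thus $\widehat b$ is the estimator in model $\{1\}$.
The first coefficient in model $\cP$ is
$\widehat b+\mathbf a'\Pi\mathbf r/\mathbf a'\Pi\mathbf a$, where $\Pi$ projects
onto the orthogonal complement of the other columns. The law of $\Pi$ is
invariant under the orthogonal map that fixes $\mathbf a$ and negates
$\mathbf a^\perp$. So the first coefficient has conditional mean $\widehat b$,
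given $\mathbf a$ and the responses. The other test covariates are centered and
independent of $(X_1,Y)$, and Jensen's inequality gives \eqref{eq:reduce}.

Let $V\sim\mathrm{Bin}(n,\theta)$ and put
\[
A(\theta)=(1+\theta)E(1+V/n)^{-2},\qquad B(\theta)=E(1+V/n)^{-1}.
\]
We have $\widehat b=\bar\zeta/(1+V/n)$, $EX_1Y=b$ and $EX_1^2=1+\theta$.
Therefore
\begin{equation}\label{eq:Gamma}
\Gamma:=n\{R(n,\{1\})-R(n,\emptyset)\}=(nb^2+\tau)A(\theta)-2nb^2B(\theta).
\end{equation}
At $\theta=0$ this is $\tau-nb^2$. Let $\bar\Gamma$ be the average of $\Gamma$
over the $J$ tasks, or its mean under $\mathscr P$ in the population case. By
\eqref{eq:reduce},
\begin{equation}\label{eq:test}
n\Reg(\cP)\ge\max(\bar\Gamma,0)\,\mathbf 1_{\{1\in\cP\}}
+\max(-\bar\Gamma,0)\,\mathbf 1_{\{1\notin\cP\}} .
\end{equation}

\emph{Step 2: the terms that depend on $J$.} Let $\gamma=\min(1,\ve)/4$.
Consider two priors, under which $G_j=G(0,b_j,1)$, the $b_j$ have independent
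symmetric signs, and $b_j^2=(1+\gamma)/n$ or $b_j^2=(1-\gamma)/n$,
respectively. Then $\bar\Gamma=-\gamma$ or $\bar\Gamma=\gamma$.

In one dataset $\sqrt N\,\bar Y$ is sufficient. Its density is
$p_a(y)=\varphi(y)\ee^{-a/2}\cosh(\sqrt a\,y)$, where $\varphi$ is the standard
normal density and $a=a_\pm=N(1\pm\gamma)/n$. The score for $a$ is
$-1/2+y\tanh(\sqrt a\,y)/(2\sqrt a)$. The Fisher information is thus at most
\[
\min\Big\{\frac{E_ay^4}4,\frac{E_ay^2}{4a}\Big\}
=\min\Big\{\frac{a^2+6a+3}4,\frac{1+a}{4a}\Big\}\le4 .
\]
Integrating $\partial_a\sqrt{p_a}$ gives
$\mathsf H(p_{a_+},p_{a_-})\le a_+-a_-$. Since $p_a$ is an equal mixture of
$N(\pm\sqrt a,1)$, convexity also gives
$\mathsf H^2\le(\sqrt{a_+}-\sqrt{a_-})^2/4\le\gamma^2N/(2n)$. Hence
\[
J\,\mathsf H^2(p_{a_+},p_{a_-})\le\frac{4\gamma^2JN\min(n,N)}{n^2}
=\frac{4\gamma^2}{\ve^2}\le\frac14 .
\]
The two laws of the data are within $1/2$ in total variation. By
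\eqref{eq:test},
\begin{equation}\label{eq:r1}
\mathfrak r\ge\gamma/4=\min(1,\ve)/16 .
\end{equation}

For estimation, take all $G_j=G(0,0,\tau)$, with $\tau=1$ or
$\tau=1+c(NJ)^{-1/2}$. For small $c$ the laws of the data are again within
$1/2$ in total variation. Since $\bR(n,\{1\})=\tau(1+1/n)$,
\begin{equation}\label{eq:e1}
\mathfrak e\ge c(NJ)^{-1/2}.
\end{equation}

The priors leading to \eqref{eq:r1} are iid across tasks, so \eqref{eq:r1} also
holds in the population case. There we need two more pairs of populations.
First, let a task be $G(0,1,1)$ with probability $(1\pm\gamma)/n$ and
$G(0,0,1)$ otherwise. Then $\bar\Gamma=\mp\gamma$. Even if the types of the
tasks are revealed, the squared Hellinger distance of the data is at most
$4J\gamma^2/n$. Taking $\gamma=\min(1,\sqrt{n/J})/4$ gives
$\mathfrak r\ge\min(1,\sqrt{n/J})/16$. Second, let a task be $G(0,0,2)$ with
probability $1/2\pm cJ^{-1/2}$ and $G(0,0,1)$ otherwise. For small $c$ the total
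variation distance is at most $1/2$, and so $\mathfrak e\ge cJ^{-1/2}$.

\emph{Step 3: priors that cannot be distinguished.} Assume from now on that
$n\ge N$, and let $k=N+1$. Define
\[
\Lambda f=2^{1-k}\sum_{l=0}^k(-1)^l\binom klf(l/k)=\int f\,d\Lambda_+-\int f\,d\Lambda_-,
\]
where the probability measures $\Lambda_+$ and $\Lambda_-$ are carried by the
even and odd values of $l$. For smooth $f$, the mean value theorem for
differences gives $|\Lambda f|=2^{1-k}k^{-k}|f^{(k)}(\theta)|$ for some
$\theta\in[0,1]$, where $f^{(k)}$ is now a derivative. The law of $N$
observations from $G(\theta,b,\tau)$ is a polynomial of degree at most $N$ in
$\theta$. Thus, for fixed $(b,\tau)$, a dataset has the same law under
$\theta\sim\Lambda_+$ as under $\theta\sim\Lambda_-$.

We show that
\begin{equation}\label{eq:AB}
\max(|\Lambda A|,|\Lambda B|)\ge\gamma_0:=30^{-k}.
\end{equation}
For $r\le n$, the $r$th derivative in $\theta$ of
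$Ef(\mathrm{Bin}(n,\theta))$ is
$r!\binom nrE\Delta^rf(\mathrm{Bin}(n-r,\theta))$. Also,
\[
\Delta^r\frac1y=\frac{(-1)^rr!}{y(y+1)\cdots(y+r)},\qquad
\Delta^r\frac1{y^2}=\frac{(-1)^rr!}{y(y+1)\cdots(y+r)}\sum_{l=0}^r\frac1{y+l}.
\]
If $n\ge k$, we use $f(j)=n/(n+j)$ and $\binom nk\ge(n/k)^k$ to get
\[
|B^{(k)}(\theta)|\ge k!\Big(\frac nk\Big)^k\frac{n\,k!}{(2n)^{k+1}}=\frac{(k!)^2}{2(2k)^k}.
\]
If $n=N=k-1$, then $A$ is $1+\theta$ times a polynomial of degree $n$. Using
$f(j)=n^2/(n+j)^2$,
\[
|A^{(k)}(\theta)|=k!\,|\Delta^nf(0)|
\ge k!\,\frac{n^2\,n!}{(2n)^k}\,\frac k{2n}\ge\frac{(k!)^2}{2(2k)^k}.
\]
In either case the left-hand side of \eqref{eq:AB} is at least
$4^{-k}(k!/k^k)^2\ge(4\ee^2)^{-k}\ge\gamma_0$.

\emph{Step 4: the exponential terms.} By \eqref{eq:Gamma}, $\Gamma=A$ for
$(b,\tau)=(0,1)$, and $\Gamma=2A-2B$ for $(b,\tau)=(n^{-1/2},1)$. By
\eqref{eq:AB}, one of these choices has $|\Lambda\Gamma|\ge\gamma_0/2$. Fix it,
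and let $m=\frac12\int\Gamma\,d(\Lambda_++\Lambda_-)$. Since $0\le A\le2$ and
$1/2\le B\le1$, we have $|m|\le3$.

Generate the tasks independently. With probability $1/2$ take
$G(\theta,b,\tau)$ with $\theta\sim\Lambda_\pm$. Otherwise take
$G(0,\sqrt{(4+m)/n},4)$, which is in the family because $n\ge9$, and has
$\Gamma=-m$. The data have the same law under the two priors, while the means
of $\Gamma$ are $\pm\Lambda\Gamma/4$. In the population case \eqref{eq:test}
gives $\mathfrak r\ge\gamma_0/16$. When all regressions are observed,
$E|\bar\Gamma-E\bar\Gamma|\le CJ^{-1/2}$, and so
\[
\mathfrak r\ge\gamma_0/16-CJ^{-1/2}.
\]
Since $n\ge N$ implies $\ve\ge J^{-1/2}$, \eqref{eq:r1} gives
$J^{-1/2}\le16\,\mathfrak r$. Hence $\mathfrak r\ge c\gamma_0$ in this case
too.

For estimation, note that estimates of all the prediction errors provide an
estimate of $\bar\Gamma/n$. For the pair $(b,\tau)$ fixed above,
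$|\Lambda(\Gamma/n)|\ge\gamma_0/(2n)$. For $(b,\tau)=(1,1)$ we have
$\Gamma/n=(1+1/n)A-2B$. By Taylor's formula, $A$ and $B$ are both within $C/n$
of $1/(1+\theta)$, so \eqref{eq:AB} gives
$|\Lambda(\Gamma/n)|\ge\gamma_0-C/n$. Use the first choice if $n<2C/\gamma_0$
and the second otherwise. Then $|\Lambda(\Gamma/n)|\ge c\gamma_0^2$.

Draw the $\theta_j$ independently from $\Lambda_+$, or independently from
$\Lambda_-$. The two laws of the data coincide. Thus
$\mathfrak e\ge c\gamma_0^2$ in the population case, and
$\mathfrak e\ge c\gamma_0^2-CJ^{-1/2}$ when all regressions are observed. By
\eqref{eq:e1}, $J^{-1/2}\le C\sqrt N\,\mathfrak e$, and therefore
$\mathfrak e\ge c\gamma_0^2/\sqrt N\ge c\,\ee^{-CN}$. Combining Steps 2 and 4
gives all the lower bounds.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Let $y=n/(N\sqrt J)$. If $n\ge N$ then $\ve=y$, and if $n<N$ then
$y^2\le\ve^2\le y$. So $\ve\to0$ if and only if $y\to0$. Now apply
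\eqref{eq:regup} and \eqref{eq:reglow}.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop:comp}.}
The proofs of the upper bounds use only the means and variances in Theorem
\ref{thm:single}, and independence across datasets. We randomize independently
in each dataset. If $n<N$, replace \eqref{eq:cv} by the average over $N^2$
independent uniform pairs $(S,i)$. This keeps the mean and adds at most $C/N^2$
to the variance.

If $n\ge N$, take $K=\min\{N,\lceil C_3\log(2NJ)\rceil\}$ and $t=c_0K$. For
large $C_3$ we have $\ee^{-ct}\le\ee^{-cc_0N}+(NJ)^{-2}$. The variance bound in
\eqref{eq:summary} is unchanged. The added term in $\eta$ is at most
$\min\{\ve,(NJ)^{-1/2}\}$, and it is small for $N\ge N_0$.

Replace each $U(f_k)$ in \eqref{eq:ustat} by an average over $D$ independent
uniform $k$-subsets. The added error has conditional mean zero. By Lemma
\ref{lem:F}, its $L^2$ norm is at most
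\[
D^{-1/2}\sum_{k\le K}\binom\nu k\|f_k\|_2\le CD^{-1/2}\ee^{Ct},
\]
which is at most $C/N$ for $D=\lceil N^2\ee^{2Ct}\rceil$. One evaluation of
$f_k$ needs at most $2^k$ fits and values of $\kappa$. The total number is at
most $2^dJKD2^K\le(2NJ)^C$.\qed

\section{Appendix B: A table of notation}

\begin{center}
\begin{tabular}{ll}
Expression & Description\\\hline
$J$, $N_j$, $N$ & Number of datasets, their sizes, and the smallest size\\
$n$ & Sample size at which the selected model will be fitted\\
$\cP$, $\cF$ & A subset of covariates, and the full set\\
$\mathscr G$ & Distributions satisfying (i) and (ii)\\
$\bb$, $e$, $\sigma^2(\cP)$ & Projection coefficients, residual, and its mean square\\
$R$, $\bR$, $\bR_{pop}$ & Prediction error for one task, $J$ tasks, and a population\\
$AR$ & First-order approximation to $R$\\
$\Reg$ & Prediction error in excess of that of the best subset\\
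$\A_S$, $\lambda_S$ & $n^{-1}\sum_{i\in S}\X_i\X_i'$ and its smallest eigenvalue\\
$\kappa$, $t$, $K$ & The weight, its parameter, and the number of interpolation nodes\\
$\widehat R$, $\widehat\bR$, $\widehat\cP$ & The estimators and the selected subset\\
$\ve$, $\ve_{pop}$ & $n/\sqrt{JN\min(n,N)}$ and $\ve+\sqrt{n/J}$\\
$\Delta$, $\nabla_I$ & Differences in the sample size and in the set of observations
\end{tabular}
\end{center}

\end{document}
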